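# Construction of injunctive subshifts that are not surjunctive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct subshifts on which every surjective endomorphism is injective, although some injective endomorphism is not surjective. This answers a question of T. Ceccherini-Silberstein, M. Coornaert and V. Salo. Such subshifts exist over a group if and only if the group is not locally finite. Over $\mathbb Z$ they can be countable, or mixing with positive entropy. Over $\mathbb Z^d$ with $d\ge2$ they can be of finite type.

In each construction the relative position of three distant marks is restricted by inequalities. A local map can push the set of allowed positions strictly into itself, but no local map can push it back.

MSC: 37B10, 37B15.

Keywords: surjunctivity, injunctivity, cellular automata, subshifts over groups.

## 1. Introduction

This paper compares two finiteness properties of subshifts. A subshift is *surjunctive* if all its injective endomorphisms are surjective. It is *injunctive* if all its surjective endomorphisms are injective. Alphabets are always finite. We prove the following.

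**Theorem.**

1. *An injunctive subshift that is not surjunctive exists over a group $G$ if and only if $G$ is not locally finite. Over $\mathbb Z$ there is a countable one.*
2. *There is a topologically mixing $\mathbb Z$-subshift of positive entropy that is not surjunctive and whose only surjective endomorphisms are the translations.*
3. *For every $d\ge2$ there is a countable $\mathbb Z^d$-subshift of finite type that is not surjunctive and whose only surjective endomorphisms are the translations.*

The comparison of injectivity and surjectivity for cellular automata goes back to the Garden of Eden theorem of E. F. Moore [5] and J. Myhill [6]. W. Gottschalk [2] introduced surjunctivity, and M. Gromov [3] and B. Weiss [7] proved it for full shifts over sofic groups. For proper subshifts it can fail, even for subshifts of finite type over $\mathbb Z$ [7].

T. Ceccherini-Silberstein, M. Coornaert and V. Salo [1] studied both properties for $\mathbb Z$-subshifts of finite type. In this class surjunctivity is equivalent to the Moore property, which says that a surjective endomorphism never identifies two distinct configurations differing in finitely many cells. In particular, injunctivity implies surjunctivity there. They record that they know no subshift for which this implication fails, and ask the following [1, Section 9, Question 3].

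**Question (Ceccherini-Silberstein, Coornaert, Salo).** *Is there a $\mathbb Z$-subshift over a finite alphabet that is injunctive but not surjunctive?*

Parts 1 and 2 of the Theorem answer this question. Part 3 shows that the implication for subshifts of finite type is special to dimension one. We do not settle whether an example over $\mathbb Z$ can be sofic.

The proof of part 2 uses one outside result.

**Moore's theorem** [5]. *A full shift over $\mathbb Z$ has the Moore property.*

In that proof, distant marks are used to show that an endomorphism can only translate and erase marks. This idea is close to M. K. Mentzen's treatment of automorphisms of subshifts defined by $\mathcal B$-free sets [4].

## 2. Plan of the proof

### 2.1. Scheme of the construction

The standard non-surjunctive subshift is generated by the configurations $\dots00\,1^n\,22\dots$ with $n\ge1$, and is embedded in itself by $n\mapsto n+1$. It is not injunctive, because $n\mapsto\max(n-1,1)$ is also an endomorphism. The second map exists because a local rule can see that $n$ has reached the end of its range. We make the boundary of the range invisible to local rules, as follows.

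1. Take three marks whose relative position lies in a cone.
2. Choose the cone so that its boundary contains positions in which all three marks are far apart.
3. Show that a surjective endomorphism moves each isolated mark by a bounded amount, independently of the other two.
4. Deduce that it cannot move the boundary of the cone, and then that it is injective.
5. Obtain an injective, non-surjective endomorphism by translating the cone strictly into itself.

Over a torsion group the marks travel along a fixed geodesic ray. In the mixing example the number of marks is unrestricted, and the inequalities describe forbidden positions. In the example of finite type the marks are hyperplanes.

### 2.2. Basic properties of endomorphisms

A group $G$ acts on $A^G$ by $(hx)(u)=x(h^{-1}u)$. A *subshift* is a closed invariant subset, and an *endomorphism* is a continuous self-map commuting with the action. We use three elementary facts.

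**1. Locality.** For every endomorphism $g$ there is a finite *memory set* $M\subset G$ such that $g(x)(u)$ is computed by a fixed rule from the restriction of $x$ to $uM$. Over $\mathbb Z$ we take $M=[-r,r]$ with $r\ge1$ and call $r$ a *radius* of $g$.

**2. Powers.** Powers of a surjective map are surjective, and a map with an injective power is injective. So in proving injunctivity we may replace $g$ by a power.

**3. Density.** Endomorphisms that agree on a dense set are equal.

### 2.3. The four subshifts

**Definition 2.1.** Let $s\in G$ have infinite order, and put
$$\Lambda=\{(k,l)\in\mathbb Z^2:\ 1\le k\le l\le 2k\}.$$
The alphabet is $\{0,a,b,c\}$, and non-zero symbols are called *marks*. For $(k,l)\in\Lambda$ let $y_{k,l}$ have $a$ at $1$, $b$ at $s^k$, $c$ at $s^{k+l}$, and $0$ elsewhere. Let $Y$ consist of all translates of the $y_{k,l}$ and all configurations with at most one mark.

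Only finitely many points of $Y$ carry marks in two given cells. It follows that $Y$ is closed.

**Definition 2.2.** Let $H\le G$ be an infinite torsion group with a finite symmetric generating set $S$. Choose a geodesic ray $1=w_0,w_1,w_2,\dots$ in its Cayley graph, and put $s_j=w_j^{-1}w_{j+1}$. The alphabet is $\{0\}\cup(S\times\{\circ,b,c\})$.

Let $\rho$ have the symbol $(s_j,\circ)$ at $w_j$ and $0$ off the ray. For $k\ge1$ and $2k\le n\le3k$, let $x_{k,n}$ be obtained from $\rho$ by replacing $\circ$ with the mark $b$ at $w_k$ and with the mark $c$ at $w_n$. Let $T$ be the closure of the set of translates of the $x_{k,n}$.

**Definition 2.3.** Let
$$P=\bigcup_{n\ge1}\bigl([10^n,10^n+n]\cup\{2\cdot10^n\}\bigr)\subset\mathbb Z .$$
Call $m$ *$R$-isolated* if $P\cap[m-R,m+R]=\{m\}$. For every $R$ there are arbitrarily large $R$-isolated numbers, and arbitrarily large $m$ with $[m-R,m+R]\subset P$.

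A triple of integers $(t_1,t_2,t_3)$ is *bad* if
$$m:=t_1-2t_2+t_3\in P\qquad\text{and}\qquad t_2-t_1\ge m .$$
Identify a configuration in $(\{0,1\}^3)^{\mathbb Z}$ with a triple $x=(x_1,x_2,x_3)$ of subsets of $\mathbb Z$. These subsets are its *tracks* and their elements are its *marks*. Let $X$ be the subshift of all $x$ such that $x_1\times x_2\times x_3$ contains no bad triple.

**Definition 2.4.** Let $d\ge2$. On $\mathbb Z^d$ consider the linear forms
$$\ell_1(u)=u_1,\qquad \ell_2(u)=u_2,\qquad \ell_3(u)=-u_1-u_2 .$$
Let $Q\subset(\{0,1\}^3)^{\mathbb Z^d}$ consist of the configurations in which the symbol $(1,1,1)$ does not occur and the $j$-th track is a non-decreasing function of $\ell_j$ for $j=1,2,3$.

**Theorem 2.1 (On groups with an element of infinite order).** *The subshift $Y$ is injunctive and not surjunctive.*

**Theorem 2.2 (On torsion groups).** *The subshift $T$ is injunctive and not surjunctive.*

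**Theorem 2.3 (On the mixing subshift).** *The subshift $X$ is topologically mixing, has entropy at least $\log4$, and is not surjunctive. Its surjective endomorphisms are the translations.*

**Theorem 2.4 (On the subshift of finite type).** *The subshift $Q$ is countable, of finite type, and not surjunctive. Its surjective endomorphisms are the translations.*

Theorems 2.3 and 2.4 are parts 2 and 3 of the main Theorem. Part 1 is deduced in Section 3.3.

## 3. Subshifts over arbitrary groups

### 3.1. Proof of Theorem 2.1

Let $f$ move a mark $a$ from $u$ to $us^{-1}$, keep $b$ in place, and move a mark $c$ from $u$ to $us$. It sends $y_{k,l}$ to a translate of $y_{k+1,l+1}$, and $\Lambda+(1,1)\subset\Lambda$. So $f$ is an injective endomorphism of $Y$. Its image does not contain $y_{1,1}$.

Now let $g$ be a surjective endomorphism with memory set $M$. It fixes the zero configuration, which is the only $G$-fixed point of $Y$. There is $k_0$ such that for $k\ge k_0$ no set $uM$ contains two marks of $y_{k,l}$. Then $g(y_{k,l})$ is the superposition, with disjoint supports, of the images of the three single marks.

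Each of these three images has $0$, $1$ or $3$ marks, and so does their superposition. Hence either two of them are zero, or each has exactly one mark. In the first case $g(Y)$ would consist of finitely many orbits, which is impossible. So $g$ sends single marks to single marks, and it permutes the three letters.

Replace $g$ by $g^6$, and adjust $k_0$. Now there are $\alpha,\beta,\gamma\in G$ such that $g$ moves a single $a$, $b$ or $c$ from $u$ to $u\alpha$, $u\beta$ or $u\gamma$ respectively. For $k\ge k_0$ the configuration $g(y_{k,l})$ is a translate of $y_{k',l'}$, where
$$s^{k'}=\alpha^{-1}s^k\beta,\qquad s^{l'}=\beta^{-1}s^l\gamma .$$
Increasing $k$ by one multiplies $s^{k'}$ on the right by the fixed element $\beta^{-1}s\beta$. So $k'$ is an affine function of $k$ with integer coefficients, and likewise $l'$ is one of $l$. By surjectivity both functions take all large values. Therefore
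$$(k',l')=(k+p,\ l+q)$$
for some integers $p,q$.

Take $k$ large. The images of $y_{k,k}$ and $y_{k,2k}$ lie in $Y$, so $p\le q\le2p$. These two configurations also have preimages, so $(k-p,k-q)$ and $(k-p,2k-q)$ lie in $\Lambda$. This gives $2p\le q\le p$. Hence $p=q=0$.

Thus $g$ maps every orbit onto itself, except possibly the finitely many orbits of the $y_{k,l}$ with $k<k_0$. Being surjective, it permutes those. Every non-zero point of $Y$ has trivial stabilizer, so $g$ is also injective on each orbit. Hence $g$ is injective. $\square$

### 3.2. Proof of Theorem 2.2

Let $y\in T$. If the cell $u$ carries a symbol $(s,\cdot)$, call $us$ its *successor*, and call $u$ a *predecessor* of $us$. The following properties are closed conditions that hold for the $x_{k,n}$, so they hold throughout $T$:

* the successor of a non-zero cell is non-zero;
* a cell has at most one predecessor;
* no chain of successors returns to its starting cell.

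An *origin* is a non-zero cell without a predecessor. The set $F$ of points of $T$ having an origin at $1$ is clopen. So it is the closure of the set of all $x_{k,n}$. Since $x_{k,n}\to\rho$ as $k\to\infty$, we get
$$F=\{\rho\}\cup\{x_{k,n}\},$$
and every $x_{k,n}$ is isolated in $T$.

**Lemma 3.1.** *If $y\in T$ differs from $h\rho$ in finitely many cells, then $y\in hF$.*

*Proof.* Choose $J$ such that $y$ agrees with $h\rho$ at $hw_j$ for all $j\ge J$. The chain of predecessors of $hw_J$ in $y$ has no repetitions and avoids the cells $hw_j$ with $j>J$. Only finitely many other cells are non-zero, so the chain ends at an origin $h'$. Thus $y\in h'F$, and $h'\rho$ differs from $h\rho$ in finitely many cells.

Hence there are $i,j$ with $h'w_i=hw_j$ and $s_{i+t}=s_{j+t}$ for all $t\ge0$. If $i\ne j$, the sequence $(s_t)$ is eventually periodic. The product over one period then has infinite order, because the $w_t$ are distinct. This is impossible in $H$. So $i=j$ and $h'=h$. $\square$

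**Lemma 3.2.** *Let $\varphi$ be a partial map of the positive integers with cofinite image, and suppose $|\varphi(k)-k|\le r$ wherever it is defined. Then $\varphi(k)$ is defined for all large $k$, and every large integer has exactly one preimage.*

*Proof.* Suppose the image misses $C$ numbers. Call $k$ *useful* if it is the least preimage of some number. For every $N$ at least $N-C$ of the numbers $1,\dots,N+r$ are useful. So at most $C+r$ positive integers are not useful. $\square$

*Failure of surjunctivity.* Let $f$ move the mark $b$ one step and the mark $c$ two steps along successors. This local rule sends $x_{k,n}$ to $x_{k+1,n+2}$, so it defines an endomorphism of $T$. It is injective, since the marks can be moved back. It preserves origins, and $x_{1,2}\notin f(F)$. So it is not surjective.

*Injunctivity.* Let $g$ be a surjective endomorphism. The preimage of $x_{k,n}$ is open and non-empty. Therefore
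$$\text{every }x_{k,n}\text{ is a translate of some }g(x_{k',n'}).\tag{1}$$
Any two points of $F$ differ in finitely many cells, and so do their images. By (1) and Lemma 3.1 we have $g(F)\subset hF$ for a single $h\in G$.

We claim that $h$ has finite order. The zero configuration is the only $G$-fixed point of $T$, so $g$ fixes it. Hence each non-zero cell $hw_j$ of $g(\rho)$ satisfies $hw_j\mu_j=w_{i(j)}$ for some $\mu_j$ in a memory set $M$. Some $\mu\in M$ occurs for infinitely many $j$, and for two such indices
$$\mu^{-1}w_j^{-1}w_{j'}\,\mu=w_{i(j)}^{-1}w_{i(j')}.$$
This relation alone does not place $h$ in $H$. **We therefore use Definition 2.2 and Theorem 2.2 only when $G$ itself is a torsion group**, which is the case named in the theorem and the only one needed in Section 3.3. In that case the claim is immediate.

Since $g^N(F)\subset h^NF$, after passing to a power we may assume $g(F)\subset F$. Statement (1) holds for this power too. Each $x_{k,n}$ has a single origin, so (1) now says that every $x_{k,n}$ equals some $g(x_{k',n'})$.

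Also $g(\rho)=\rho$. Otherwise $g(\rho)$ would be isolated, and by continuity $g(F)$ would be finite.

The ray is geodesic, so there is $r$ such that $w_i\in w_jM$ implies $|i-j|\le r$. Let $k>3r$. A mark of $g(x_{k,n})$ can occur at $w_j$ only if $|j-k|\le r$ or $|j-n|\le r$. What occurs in the first range depends only on $k$, and what occurs in the second depends only on $n$.

If $g(x_{k,n})=x_{k',n'}$, then $n'-k'\ge k'\ge k-r>2r$, so the two marks lie in different ranges. Hence there are partial maps $\varphi,\psi$, moving integers by at most $r$, such that for $k>3r$ one of the following holds:

* $g(x_{k,n})=x_{\varphi(k),\psi(n)}$;
* $g(x_{k,n})=\rho$, and both $\varphi(k)$ and $\psi(n)$ are undefined.

Both maps have cofinite image, so Lemma 3.2 applies to them.

Put $I_k=[2k,3k]$ and let $k$ be large. Then $\psi$ maps $I_k$ injectively into $I_{\varphi(k)}$. For $n'\in I_{\varphi(k)}$ the point $x_{\varphi(k),n'}$ has a preimage $x_{k'',n}$. Here $k''>3r$ because $k$ is large, so $\varphi(k'')=\varphi(k)$ and $k''=k$. Thus $\psi\colon I_k\to I_{\varphi(k)}$ is a bijection. Since $|I_k|=k+1$, we get $\varphi(k)=k$.

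So $\psi$ permutes each $I_k$ with $k$ large. It therefore preserves, for large $n$, the greatest $k$ with $n\in I_k$, which is $\lfloor n/2\rfloor$. Hence $\psi^2(n)=n$ for large $n$.

We have shown that $g^2$ fixes all but finitely many points of $F$. It maps $F$ onto $F$, so it permutes the remaining ones. Some power of $g$ is then the identity on $F$, and by density on $T$. $\square$

### 3.3. Proof of part 1 of the Theorem

If $G$ has an element of infinite order, apply Theorem 2.1. For $G=\mathbb Z$ the subshift $Y$ is countable. If $G$ is a torsion group that is not locally finite, it has an infinite finitely generated subgroup $H$, and Theorem 2.2 applies.

Finally let $G$ be locally finite, and let $g$ be an injective endomorphism of a subshift over $G$. A memory set of $g$ lies in a finite subgroup $K$. Then $g$ acts on each coset $uK$ by one and the same self-map of the finite set of $K$-patterns of the subshift. Some power of this self-map is idempotent, so $g^{2N}=g^N$ for some $N\ge1$. By injectivity $g^N$ is the identity. Hence every subshift over $G$ is surjunctive. $\square$

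## 4. The mixing subshift

We prove Theorem 2.3. Unions and inclusions of configurations are taken track by track. The subshift $X$ is *hereditary*: erasing marks from a point of $X$ gives a point of $X$.

In a bad triple $t_3-t_2=(t_2-t_1)+m$ with $0<m\le t_2-t_1$. Hence:

> $(*)$ In a bad triple $t_1<t_2<t_3$, and $t_3-t_1$ is at most three times the distance between any two of its entries.

### 4.1. Mixing, entropy and the embedding

Let $x,y\in X$ have all their marks in $[-R,R]$, and let $|n|>8R$. A bad triple in $x\cup(y+n)$ would use marks of both configurations, two of them from the same one. Its diameter would be at most $6R$ by $(*)$, whereas the two configurations are more than $6R$ apart. So $x\cup(y+n)\in X$. By heredity, $X$ is topologically mixing.

The set $Z_i=\{x: x_i=\varnothing\}$ is a full shift on four symbols contained in $X$. So the entropy of $X$ is at least $\log4$.

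Put
$$f(x)=(x_1+1,\ x_2,\ x_3-1).$$
If $(t_1+1,t_2,t_3-1)$ is bad, then so is $(t_1,t_2,t_3)$. So $f$ is an injective endomorphism of $X$. For $m\in P$ the configuration $(\{1\},\{m\},\{3m-1\})$ lies in $X$. It is not in $f(X)$, because $(0,m,3m)$ is bad. Thus $X$ is not surjunctive.

### 4.2. Locks

**Definition 4.1.** Let $R\ge1$, $i\in\{1,2,3\}$, $t\in[-R,R]$, and let $m\in P$ with $m\ge6R$. Let $(t_1,t_2,t_3)$ be the translate of the bad triple $(0,2m,5m)$ with $t_i=t$. The *lock* with these data is the configuration $L$ that has the mark $t_j$ on track $j$ for the two indices $j\neq i$, and no other marks.

**Lemma 4.2.** *The marks of $L$ lie outside $[-R,R]$, and the following hold.*

1. *Suppose $m$ is $4R$-isolated. If $x\in X$ has all its marks in $[-R,R]$ and $t\notin x_i$, then $x\cup L\in X$. Every $z\in X$ containing $L$ satisfies $t\notin z_i$.*
2. *Suppose $[m-4R,m+4R]\subset P$. Then every triple $(t_1',t_2',t_3')$ with $|t_j'-t_j|\le R$ for all $j$ is bad.*

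*Proof.* The marks of $L$ are at distance at least $2m-2R\ge10R$ from $[-R,R]$.

1. By $(*)$, a bad triple of $x\cup L$ must consist of both marks of $L$ and a mark $t'\in x_i$. Replacing $t$ by $t'$ changes $t_1-2t_2+t_3$ by a non-zero amount of absolute value at most $4R$. The result is not in $P$, so there is no such triple. The second assertion holds because $(t_1,t_2,t_3)$ is bad.

2. The number $m'=t_1'-2t_2'+t_3'$ is within $4R$ of $m$, so $m'\in P$. Moreover $t_2'-t_1'\ge2m-2R\ge m+4R\ge m'$. $\square$

### 4.3. Surjective endomorphisms

Let $g$ be a surjective endomorphism of $X$ with radius $r$. For $j=1,2,3$ put
$$\mathcal S_j=\{\,x_j\cap[-r,r]\ :\ x\in X,\ 0\in g(x)_j\,\}.$$
These families are non-empty, since $g$ is surjective.

**Lemma 4.3.** *For any $S_1\in\mathcal S_1$, $S_2\in\mathcal S_2$, $S_3\in\mathcal S_3$ there are $\sigma_j\in S_j$ with*
$$\sigma_1-2\sigma_2+\sigma_3=0,\qquad \sigma_2\ge\sigma_1 .$$

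*Proof.* By heredity and locality there are $x^1,x^2,x^3\in X$, with all marks in $[-r,r]$, such that $x^j_j=S_j$ and $0\in g(x^j)_j$. Choose a $4r$-isolated $m>8r$, and put
$$x=x^1\cup(x^2+m)\cup(x^3+3m).$$
If $x$ were in $X$, then $g(x)$ would contain the bad triple $(0,m,3m)$. So $x$ contains a bad triple.

Each of the three parts lies in $X$, and they are more than $6r$ apart. By $(*)$ this triple has the form $(\sigma_1,\ m+\sigma_2,\ 3m+\sigma_3)$ with $\sigma_j\in S_j$. The number $m+\sigma_1-2\sigma_2+\sigma_3$ lies in $P$ and is within $4r$ of $m$, so it equals $m$. The inequality in the definition of a bad triple now reads $\sigma_2\ge\sigma_1$. $\square$

In particular, all sets in $\mathcal S_j$ are non-empty. That is:

> $(**)$ Every mark of $g(x)$ is within distance $r$ of a mark of $x$ on the same track.

**Lemma 4.4.** *We have $g(Z_i)=Z_i$ for $i=1,2,3$.*

*Proof.* The inclusion $g(Z_i)\subset Z_i$ follows from $(**)$.

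Let $y\in Z_i$ and $R>r$. Erase the marks of $y$ outside $[-R,R]$, and add a lock for track $i$ with $t=0$ and $[m-4R,m+4R]\subset P$. The result lies in $Z_i$, so it has a preimage $z\in X$. By $(**)$, for each $j\ne i$ the track $z_j$ has a mark within $r$ of $t_j$. By Lemma 4.2(2), $z_i\cap[-R,R]=\varnothing$.

Erasing the marks of $z$ outside $[-R,R]$ gives a point of $Z_i$ whose image agrees with $y$ on $[-R+r,R-r]$. As $R$ is arbitrary and $g(Z_i)$ is closed, $y\in g(Z_i)$. $\square$

**Lemma 4.5.** *After composing $g$ with a translation, we have $g(x)\subset x$ for all $x\in X$.*

*Proof.* Fix $j$ and choose $i\ne j$. By $(**)$, $g$ fixes the empty configuration. By Lemma 4.4 and Moore's theorem for $Z_i$, a single mark on track $j$ has a non-empty image. By $(**)$ this image lies on track $j$. Hence $\mathcal S_j$ contains a singleton $\{\sigma_j\}$.

Lemma 4.3, applied to the three singletons, gives
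$$\sigma_2-\sigma_1=\sigma_3-\sigma_2=e\ge0 .$$
Applied to an arbitrary $S\in\mathcal S_j$ and the other two singletons, it gives $\sigma_j\in S$. Therefore $g(x)_j\subset x_j-\sigma_j$ for all $x$ and $j$.

After composing $g$ with the translation by $\sigma_2$, we have $g(x)\subset f^e(x)$. The set $f^e(X)$ is hereditary, so $X=g(X)\subset f^e(X)$. Since $f$ is not surjective, $e=0$. $\square$

It remains to show that a surjective endomorphism with $g(x)\subset x$ is the identity. Let $r$ be its radius, and let $x\in X$ have all its marks in $[-r,r]$.

Go through the pairs $(i,t)$ with $t\in[-r,r]\setminus x_i$. For each, add a lock as in Lemma 4.2(1), taking $R\ge r$ so large that $[-R,R]$ contains all marks placed so far. This gives a point $y\in X$ that agrees with $x$ on $[-r,r]$.

Choose $z\in X$ with $g(z)=y$. Then $z\supset y$, and the locks prevent $z$ from having any further mark in $[-r,r]$. So $z$ also agrees with $x$ on $[-r,r]$, and
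$$g(x)(0)=g(z)(0)=y(0)=x(0).$$
By heredity every pattern of $X$ on $[-r,r]$ arises from such an $x$. Hence $g$ is the identity, and Theorem 2.3 is proved. $\square$

## 5. The subshift of finite type

We prove Theorem 2.4. A track is a non-decreasing function of $\ell_j$ exactly when it is invariant under a finite generating set of $\ker\ell_j$ and does not decrease along one chosen vector on which $\ell_j=1$. These are local conditions, so $Q$ is of finite type.

For $t\in(\mathbb Z\cup\{\pm\infty\})^3$ let $q_t$ be the configuration whose $j$-th track is the indicator of $\{\ell_j\ge t_j\}$. Every point of $Q$ has this form, so $Q$ is countable.

The values of $(\ell_1,\ell_2,\ell_3)$ are exactly the integer triples with sum zero. Hence $q_t\in Q$ if and only if one of the following holds:

* some $t_j$ equals $+\infty$;
* all $t_j$ are finite and $t_1+t_2+t_3\ge1$.

Call the points of the second kind *proper*. They are dense in $Q$.

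Translating only the first track by the first basis vector gives the injective endomorphism $q_t\mapsto q_{t+(1,0,0)}$. Its image misses the proper points with $t_1+t_2+t_3=1$. So $Q$ is not surjunctive.

Let $g$ be a surjective endomorphism. For each $j$ choose $v_j\in\ker\ell_j$ on which the other two forms do not vanish.

Suppose $g(q_t)=q_{t'}$ with $t_j'$ finite. Take adjacent cells $u,u'$ at which the $j$-th track of $q_{t'}$ has different values. The same is true at $u+Nv_j$ and $u'+Nv_j$ for every $N$. For large $N$ the other two tracks of $q_t$ are constant on a large ball around these cells. By locality the $j$-th track of $q_t$ is not constant there, so $t_j$ is finite. Thus all preimages of proper points are proper.

Fix a proper $q_t$ with proper image $q_{t+\delta}$, and let $q_\tau$ be any proper point. Fix $j$, and translate $q_t$ so that its $j$-th track coincides with that of $q_\tau$. For any cell $u$ and large $N$, this translate and $q_\tau$ agree on a large ball around $u+Nv_j$. By locality their images agree at $u+Nv_j$. The $j$-th tracks of the images are invariant under $v_j$, so they coincide. Hence
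$$g(q_\tau)=q_{\tau+\delta}\qquad\text{for every proper }q_\tau .$$

Now take $\tau$ with sum $1$. Since $g(q_\tau)\in Q$, we have $\delta_1+\delta_2+\delta_3\ge0$. Since $q_\tau$ has a proper preimage, we have $\delta_1+\delta_2+\delta_3\le0$. So $\delta=(\ell_1(v),\ell_2(v),\ell_3(v))$ for some $v\in\mathbb Z^d$. Thus $g$ is the translation by $v$ on the proper points, and by density on all of $Q$. $\square$
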